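\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}

\title{Rainbow Independent Sets in Cycles and Cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Briggs, Kim and Kim conjectured that a rainbow independent set of size $k$ exists for any $k$ independent sets of size $k$ in a cycle on more than $2k$ vertices, and for any $k$ independent sets of size $k+1$ in a graph of maximum degree two. We prove both conjectures. We also prove the Aharoni--Berger conjecture on rainbow matchings for cacti, and we characterize the graphs in which, for every $k$, any $k$ matchings of size $k$ have a rainbow matching of size $k$. The proofs extend the elimination of simplicial vertices, and combine it with an exchange process on the cycle.
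\end{abstract}

\maketitle

\section{Introduction}

Many theorems in combinatorics say that a large enough family of objects of some kind has a partial system of distinct representatives which is an object of the same kind. Such a system is called \emph{rainbow}. The standard example is a theorem of Drisko, stated here in the form given by Aharoni and Berger.

\begin{theorem}[\cite{Drisko,AB}]
Any $2k-1$ matchings of size $k$ in a bipartite graph have a rainbow matching of size $k$.
\end{theorem}

The bound is attained on the cycle $C_{2k}$, by taking $k-1$ copies of each of its two perfect matchings. Aharoni and Berger \cite{AB} conjectured that one extra edge in each matching removes this obstruction: any $k$ matchings of size $k+1$ in a bipartite graph should have a rainbow matching of size $k$.

Matchings are the independent sets of line graphs, and Aharoni, Briggs, Kim and Kim \cite{ABKK} carried these questions over to arbitrary graphs. Let $G$ be a graph with an independent set of size $k$, and let $m\le k$. Write $f_G(k,m)$ for the least number $f$ such that any $f$ independent sets of size $k$ in $G$, not necessarily distinct, have a rainbow independent set of size $m$. Clearly $f_G(k,m)\ge m$. They proved that equality holds for chordal graphs, and they made two conjectures about the simplest graphs that are not chordal.

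\begin{conj}[\cite{ABKK}]\label{conj:ABKK}\mbox{}
\begin{enumerate}
\item If $n\ge 2k+1$, then $f_{C_n}(k,k)=k$.
\item If $G$ has maximum degree at most two, then $f_G(k,k-1)=k-1$.
\end{enumerate}
\end{conj}

Lv and Lu \cite{LvLu} proved (1) for $n=2k+1$. Ma, Hou, Gao, Liu and Yin \cite{MHGLY} proved it for $n\ge \frac13k^2+\frac{44}{9}k$, and for families of sets of the form $\{x,x+2,\dots,x+2k-2\}$. They also showed that (1) would imply (2) for graphs with at most four even cycles.

These questions are related to the work of Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{BDJRSX} on the total cut complex $\Delta^t_k(G)$, whose facets are the complements of the independent sets of size $k$. They show that this complex is vertex decomposable when $G$ is chordal. Their proof removes simplicial vertices one at a time, and it works because the clique around such a vertex costs an independent set at most one element. They also show that $\Delta^t_k(C_n)$ is homotopy equivalent to a sphere of dimension $n-2k$. For $k\ge2$, the hypothesis in Conjecture~\ref{conj:ABKK}(1) thus says exactly that this sphere is connected.

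For chordal graphs, topological information of this kind yields the rainbow theorem through the colorful Helly theorem of Kalai and Meshulam \cite{KM}; see Kim and Lew \cite{KL}. For cycles it does not. The Alexander dual of $\Delta^t_k(C_n)$ has homology in dimension $2k-3$ however large $n$ is, so that theorem gives no bound below $2k-1$. We work directly with the independent sets, and we prove both conjectures.

\begin{theorem}\label{thm:intro-cycle}
If $n\ge 2k+1$, then any $k$ independent sets of size $k$ in $C_n$ have a rainbow independent set of size $k$.
\end{theorem}

\begin{theorem}\label{thm:intro-cactus}\mbox{}
\begin{enumerate}
\item In a graph of maximum degree at most two, any $k$ independent sets of size $k+1$ have a rainbow independent set of size $k$.
\item In a cactus, any $k$ matchings of size $k+1$ have a rainbow matching of size $k$.
\end{enumerate}
\end{theorem}

Part (2) is the Aharoni--Berger conjecture for cacti, which here need not be bipartite. We also determine when the extra edge can be dropped.

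\begin{theorem}\label{thm:intro-equiv}
The following are equivalent for a graph $H$:
\begin{enumerate}
\item $H$ has no even cycle.
\item For every $k$, any $k$ matchings of size $k$ in $H$ have a rainbow matching of size $k$.
\item For every $k\ge2$ and every subgraph $H'$ of $H$, the total cut complex $\Delta^t_k(L(H'))$ of the line graph of $H'$ is strongly connected.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:intro-cycle}, we choose one vertex from each set, and we let two sets trade places whenever their vertices collide. We show that this process stops, provided the sets are suitably aligned at the start. The decisive term in the estimate is proportional to $n-2k$. For the other two theorems we enlarge the supply of pieces that can be removed in the manner of a simplicial vertex. A single even cycle at the end of a cactus cannot always be removed, but two of them can be dealt with together (Proposition~\ref{prop:two-holes}).

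\section{Definitions}

Graphs are finite and simple, and our terminology is that of \cite{West}. We write $[k]=\{1,\dots,k\}$. For $U\subseteq V(G)$, the set $N[U]$ consists of the vertices in $U$ and their neighbors, and $G\setminus U$ is the subgraph induced by $V(G)\setminus U$.

A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. A vertex is \emph{simplicial} if its neighbors form a clique. Every nonempty chordal graph has a simplicial vertex. A \emph{cactus} is a graph, not necessarily connected, in which no two cycles share an edge. Equivalently, each of its blocks is a vertex, an edge or a cycle.

\begin{df}[\cite{BDJRSX}]
The \emph{total $k$-cut complex} $\Delta^t_k(G)$ is the simplicial complex whose facets are the sets $V(G)\setminus F$, where $F$ is an independent set of size $k$ in $G$.
\end{df}

A pure complex is \emph{strongly connected} if any two facets are joined by a sequence of facets in which consecutive members differ in one vertex. Every pure shellable complex is strongly connected. We will use the following two facts.

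\begin{theorem}[{\cite[Sections 3 and 4]{BDJRSX}}]\label{thm:total-cut}
Let $k\ge2$.
\begin{enumerate}
\item If $W$ is a face of $\Delta^t_k(G)$, then its link is $\Delta^t_k(G\setminus W)$.
\item If $G$ is chordal, then $\Delta^t_k(G)$ is vertex decomposable, and hence shellable.
\end{enumerate}
\end{theorem}

\begin{df}
A \emph{family} in $G$ is a finite indexed collection $(F_i)_{i\in I}$ of independent sets. The indices are called \emph{colors}. A \emph{placement} of a set $J\subseteq I$ is a choice of distinct, pairwise nonadjacent vertices $v_i\in F_i$, one for each $i\in J$. The set $\{v_i: i\in J\}$ is then a \emph{rainbow independent set}. We say that $J$ can be \emph{placed in} $U\subseteq V(G)$ if it has a placement contained in $U$.
\end{df}

\begin{ex}\label{ex:even}
Let $k\ge 2$. The cycle $C_{2k}$ has exactly two independent sets of size $k$, and they are disjoint. If a family of $k$ such sets includes both of them, then its colors cannot all be placed. The complex $\Delta^t_k(C_{2k})$ consists of two disjoint simplices, and it is not strongly connected.
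\end{ex}

The next definition isolates what is needed from a simplicial vertex.

\begin{df}\label{def:reduction}
A \emph{reduction} of a family $(F_i)_{i\in I}$ in $G$ is a pair $(J,X)$, where $J\subseteq I$ and $\emptyset\ne X\subseteq V(G)$, such that
\begin{enumerate}
\item $J$ has a placement $R$ with $N[R]\subseteq X$, and
\item $|F_i\cap X|\le |J|$ for every $i\in I\setminus J$.
\end{enumerate}
The \emph{reduced family} is the family $(F_i\setminus X)_{i\in I\setminus J}$ in $G\setminus X$.
\end{df}

\begin{df}\label{def:pendant}
Let $C$ be a hole of $G$, and write $N[C]$ for $N[V(C)]$. We call $C$ \emph{pendant} if it has an edge $uv$ such that, with $P=V(C)\setminus\{u,v\}$,
\begin{enumerate}
\item no vertex of $P$ has a neighbor outside $C$, and
\item $N[C]\setminus P$ is a clique.
\end{enumerate}
We fix one such edge, and we call $P$ the \emph{inner path} of $C$.

A graph is \emph{peelable} if each of its nonempty induced subgraphs has a simplicial vertex, or has two vertex-disjoint pendant holes, or is a hole.
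\end{df}

A hole that is a connected component is pendant, and a pendant hole remains pendant in every induced subgraph that contains it. Chordal graphs are peelable. Further examples are given in Lemma~\ref{lem:peelable}.

\section{General properties}

We begin with the reason for Definition~\ref{def:reduction}.

\begin{lemma}\label{lem:reduction}
Let $(J,X)$ be a reduction of $(F_i)_{i\in I}$. Then
\[
|F_i\setminus X|-|I\setminus J|\ \ge\ |F_i|-|I|\qquad\text{for all } i\in I\setminus J.
\]
If all colors of the reduced family can be placed, then so can all colors of the original family.
\end{lemma}

\begin{proof}
The inequality restates condition (2). A placement in $G\setminus X$ avoids $N[R]$, so its union with $R$ is again a placement.
\end{proof}

The following lemma resembles the decomposition at a simplicial vertex in \cite[Section 3]{BDJRSX}. It is also the greedy step behind the theorem on chordal graphs in \cite{ABKK}, which we record as a corollary.

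\begin{lemma}\label{lem:simplicial}
If $G$ has a simplicial vertex $v$, then every family in $G$ has a reduction.
\end{lemma}

\begin{proof}
If no member of the family contains $v$, take $(\emptyset,\{v\})$. If $v\in F_j$, take $(\{j\},N[v])$. This is a reduction because an independent set has at most one vertex in the clique $N[v]$.
\end{proof}

\begin{cor}[\cite{ABKK}]\label{cor:chordal}
If $(F_i)_{i\in I}$ is a family in a chordal graph, and $|F_i|\ge |I|$ for all $i$, then $I$ can be placed.
\end{cor}

\begin{proof}
Apply Lemmas~\ref{lem:reduction} and~\ref{lem:simplicial}, using induction on the number of vertices. If the graph is empty, the hypothesis forces $I=\emptyset$.
\end{proof}

Next we show that the obstruction in Example~\ref{ex:even} can involve only a few colors. This is a special case of a strengthening of Drisko's theorem due to Aharoni, Berger, Kotlar and Ziv \cite{ABKZ}, and we include a direct proof.

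\begin{lemma}\label{lem:two-sides}
Let $h\ge1$, and consider a family in $C_{2h+2}$ in which at least $h+1$ members have size $h+1$. If no set of $h+1$ colors can be placed, then at most $2h$ members have size at least $h$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the two independent sets of size $h+1$. Suppose that $a$ members are equal to $U$ and $a'$ members are equal to $U'$. Then $a,a'\le h$ and $a+a'\ge h+1$. Let $K$ be the set of colors whose members have size exactly $h$.

Form the bipartite graph between $K$ and $U$ in which $i$ is joined to the vertices of $F_i\cap U$. It has no matching with $h+1-a$ edges, since the $a$ copies of $U$ could be placed on the remaining vertices of $U$. By Theorem~\ref{thm:Konig}, its edges are covered by sets $K_1\subseteq K$ and $T\subseteq U$ with $|K_1|+|T|\le h-a$. In the same way we obtain $K_2\subseteq K$ and $T'\subseteq U'$ with $|K_2|+|T'|\le h-a'$.

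A color $i\in K\setminus(K_1\cup K_2)$ would satisfy $F_i\subseteq T\cup T'$. This is impossible, because $|T\cup T'|\le 2h-a-a'<h$. Hence $|K|\le 2h-a-a'$, as required.
\end{proof}

We end this section with a consequence of Theorem~\ref{thm:total-cut}. In the language of reconfiguration it is due to Kami\'nski, Medvedev and Milani\v c \cite{KMM}.

\begin{prop}\label{prop:connected}
If $G$ has no even hole, then $\Delta^t_k(G)$ is strongly connected for every $k\ge2$.
\end{prop}

\begin{proof}
Let $F$ and $F'$ be independent sets of size $k$, and put $W=V(G)\setminus(F\cup F')$. The graph $G\setminus W$ is bipartite and has no even hole, so it is a forest. By Theorem~\ref{thm:total-cut}, the link of $W$ is shellable, and hence strongly connected. So the facets $V(G)\setminus F$ and $V(G)\setminus F'$ are joined by a sequence of the required kind, consisting of facets that contain $W$.
\end{proof}

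\section{Specific classes of graphs}

\subsection{Cycles}

The following is Theorem~\ref{thm:intro-cycle}, in the form in which we will apply it.

\begin{theorem}\label{thm:cycle}
Let $n\ge 2k+1$, and let $F_1,\dots,F_k$ be independent sets in $C_n$, each of size at least $k$. Then all $k$ colors can be placed.
\end{theorem}

The case $k=1$ is trivial. So let $k\ge2$, and pass to subsets so that $|F_i|=k$ for all $i$. Identify the vertex set of $C_n$ with $\Z/n\Z$, and put
\[
d=n-2k\ge 1.
\]

An \emph{enumeration} of $F_i$ is an increasing bijection $x_i$ from $\Z$ onto the set of integers whose residues lie in $F_i$. It satisfies $x_i(j+k)=x_i(j)+n$. The \emph{excess}
\[
e_i(j)=x_i(j+1)-x_i(j)-2
\]
is nonnegative because $F_i$ is independent. It is $k$-periodic, and
\begin{equation}\label{eq:excess}
e_i(1)+\dots+e_i(k)=d.
\end{equation}
The \emph{weight} of the enumeration is $w_i=x_i(1)+\dots+x_i(k)$. Replacing $x_i(j)$ by $x_i(j\pm1)$ gives another enumeration, with weight $w_i\pm n$. So $w_i$ can be chosen freely within its residue class modulo $n$.

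Fix an enumeration of each set. An \emph{arrangement} is a $k$-periodic map $\pi\colon\Z\to[k]$ whose restriction to $[k]$ is a bijection. It selects the sequence
\[
y(j)=x_{\pi(j)}(j),
\]
which satisfies $y(j+k)=y(j)+n$. We say that $\pi$ has a \emph{conflict at $j$} if $y(j+1)-y(j)\le1$. If $\pi$ has no conflict, then the residues of $y(1),\dots,y(k)$ are distinct and pairwise nonadjacent, and so they form a placement of $[k]$.

If $\pi$ has a conflict at $j$, the \emph{exchange at $j$} interchanges the values of $\pi$ on $j+k\Z$ and on $j+1+k\Z$. We say that the color $\pi(j)$ \emph{overtakes} the color $\pi(j+1)$.

\begin{ex}
In $C_7$, let $F_1=\{0,2,4\}$, $F_2=\{1,3,5\}$ and $F_3=\{1,3,6\}$. Enumerate each set so that $x_i(1),x_i(2),x_i(3)$ are the elements as listed. The arrangement with $(\pi(1),\pi(2),\pi(3))=(3,1,2)$ selects $1,2,5,8,\dots$, and it has a conflict at $1$. The exchange gives the arrangement $(1,3,2)$, which selects $0,3,5,7,\dots$ and has no conflict. Thus $\{0,3,5\}$ is a rainbow independent set.
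\end{ex}

The proof of Theorem~\ref{thm:cycle} rests on a lemma about a single exchange and a proposition about sequences of exchanges. Define
\[
m_i(j)=\frac{x_i(j)+x_i(j+1)}2-\frac{jn}{k}.
\]
This function is $k$-periodic, and
\begin{equation}\label{eq:msum}
m_i(1)+\dots+m_i(k)=w_i-\frac{nk}2 .
\end{equation}

\begin{lemma}\label{lem:gain}
If $a$ overtakes $b$ in an exchange at $j$, then
\[
m_a(j)-m_b(j)\ \ge\ 1+\frac{e_a(j)+e_b(j)}2 .
\]
\end{lemma}

\begin{proof}
Substituting $x_a(j+1)=x_a(j)+2+e_a(j)$ and $x_b(j)=x_b(j+1)-2-e_b(j)$ gives
\[
m_a(j)-m_b(j)=x_a(j)-x_b(j+1)+2+\frac{e_a(j)+e_b(j)}2 .
\]
Since there is a conflict at $j$, we have $x_a(j)-x_b(j+1)\ge-1$.
\end{proof}

In the next proof we follow a process until it repeats, and then count how often each color has gone around the circle. A device of this kind was used by van den Heuvel and Thomass\'e \cite{vdHT} for cyclic orderings of matroids.

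\begin{prop}\label{prop:closed}
Suppose that a nonempty sequence of exchanges leads from an arrangement back to itself. Then there are integers $c_1,\dots,c_k$, not all zero, such that $\sum_i c_i=0$ and
\begin{equation}\label{eq:drift}
\sum_{i}c_iw_i\ \ge\ \sum_{a<b}|c_a-c_b|+\frac d2\sum_i|c_i| .
\end{equation}
\end{prop}

\begin{proof}
Let $\pi$ be the initial arrangement, and let $L\ge1$ be the number of exchanges. Give each color $i$ an integer position $z_i$, starting with any integer such that $\pi(z_i)=i$. Whenever $a$ overtakes $b$, increase $z_a$ by $1$ and decrease $z_b$ by $1$. Then the current arrangement always takes the value $i$ at $z_i$. In particular, the positions are always distinct modulo $k$.

At the end, $z_i$ has changed by $kc_i$ for some integer $c_i$. The sum of the positions never changes, so $\sum_ic_i=0$. We now add the inequalities of Lemma~\ref{lem:gain} over all $L$ exchanges, and examine the three resulting sums.

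On the left-hand side, color $i$ contributes $m_i(z)$ when it steps from $z$ to $z+1$, and $-m_i(z)$ when it steps from $z+1$ to $z$. Opposite steps cancel, and $m_i$ is $k$-periodic. By \eqref{eq:msum}, the total contribution of color $i$ is $c_i(w_i-nk/2)$. Since $\sum_i c_i=0$, the left-hand sides add up to $\sum_ic_iw_i$.

On the right-hand side, color $i$ contributes $e_i(z)/2\ge0$ whenever it steps between $z$ and $z+1$ in either direction. It makes such a step for each of $k|c_i|$ consecutive values of $z$. By \eqref{eq:excess}, its total contribution is at least $d|c_i|/2$. Therefore
\begin{equation}\label{eq:total}
\sum_ic_iw_i\ \ge\ L+\frac d2\sum_i|c_i| .
\end{equation}
Since $L\ge1$, the integers $c_i$ are not all zero.

It remains to bound $L$. Fix two colors $a\ne b$, and consider the integer $\lfloor (z_a-z_b)/k\rfloor$. Over the whole sequence it changes by $c_a-c_b$. An exchange that does not involve both $a$ and $b$ changes $z_a-z_b$ by at most $1$. It therefore leaves this integer unchanged, because $z_a-z_b$ is never divisible by $k$. An exchange of $a$ with $b$ changes $z_a-z_b$ by $\pm2$, and so it changes the integer by at most $1$. Hence $a$ and $b$ are exchanged with each other at least $|c_a-c_b|$ times. Thus $L\ge\sum_{a<b}|c_a-c_b|$, and \eqref{eq:drift} follows from \eqref{eq:total}.
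\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Choose the enumerations so that the nonnegative integer $\sum_{a<b}(w_a-w_b)^2$ is as small as possible. Suppose that every arrangement has a conflict. Then exchanges can be performed forever. There are only $k!$ arrangements, so one of them is repeated. Let $c_1,\dots,c_k$ be given by Proposition~\ref{prop:closed}, and put
\[
D=\sum_{a<b}|c_a-c_b| .
\]
The triangle inequality gives $D\le (k-1)\sum_i|c_i|$. By Lemma~\ref{lem:balanced} in the Appendix,
\[
\sum_ic_iw_i\ \le\ \frac{n}{2k}\,D\ =\ D+\frac{d}{2k}\,D\ \le\ D+\frac{k-1}{k}\cdot\frac d2\sum_i|c_i| .
\]
Since $d>0$ and the $c_i$ are not all zero, this contradicts \eqref{eq:drift}. So some arrangement has no conflict, and it gives the required placement.
\end{proof}

The proof shows slightly more. Once the enumerations are chosen, the exchanges reach a rainbow independent set from any initial arrangement, whichever conflict is used at each step.

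\subsection{Pendant holes}

We now use Theorem~\ref{thm:cycle} to remove pendant holes. For a disjoint union of cycles, the plan of deducing Conjecture~\ref{conj:ABKK}(2) from part (1) goes back to \cite{MHGLY}.

Let $C$ be a pendant hole of $G$ with inner path $P$, and let $(F_i)_{i\in I}$ be a family in $G$. Put
\[
p_i=|F_i\cap P|,\qquad q_i=|F_i\cap V(C)|,\qquad r_i=|F_i\cap N[C]| .
\]
By Definition~\ref{def:pendant}, we have $N[P]\subseteq V(C)$ and
\begin{equation}\label{eq:pqr}
p_i\le q_i\le r_i\le p_i+1 .
\end{equation}
The \emph{height} of the family at $C$ is the largest integer $h\ge0$ such that at least $h$ colors satisfy $p_i\ge h$. Note that at most $h$ colors satisfy $p_i>h$.

\begin{prop}\label{prop:one-hole}
Let $C$ be a pendant hole of length $n$, at which the family has height $h$. Suppose that $n\ne 2h+2$, or that at most $h$ colors satisfy $q_i>h$. Then there is a reduction $(J,X)$ such that $J$ contains every color with $p_i>h$.
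\end{prop}

\begin{proof}
Suppose first that at most $h$ colors satisfy $q_i>h$. By \eqref{eq:pqr}, they all have $p_i\ge h$, and they include every color with $p_i>h$. Extend them to a set $J$ of exactly $h$ colors with $p_i\ge h$. By Corollary~\ref{cor:chordal}, $J$ can be placed in $P$. Every color outside $J$ has $q_i\le h$, so $(J,V(C))$ is a reduction.

Now suppose that at least $h+1$ colors satisfy $q_i>h$. Then $n\ge 2h+2$, and so $n\ge 2h+3$ by hypothesis. Extend the set of colors with $p_i>h$ to a set $J$ of exactly $h+1$ colors with $q_i\ge h+1$. By Theorem~\ref{thm:cycle}, $J$ can be placed in $V(C)$. Every color outside $J$ has $r_i\le p_i+1\le h+1$, so $(J,N[C])$ is a reduction.
\end{proof}

\begin{cor}\label{cor:blocked}
Suppose that a family has no reduction. Let $C$ be a pendant hole, at which the family has height $h$. Then $C$ has length $2h+2$, at least $h+1$ colors satisfy $q_i=h+1$, and at most $2h$ colors satisfy $q_i\ge h$.
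\end{cor}

\begin{proof}
The first two assertions follow from Proposition~\ref{prop:one-hole}. The inner path has $2h$ vertices, so $p_i\le h$ and $r_i\le h+1$ for every color. If a set $J$ of $h+1$ colors could be placed in $V(C)$, then $(J,N[C])$ would be a reduction. So Lemma~\ref{lem:two-sides} applies to the sets $F_i\cap V(C)$, and it gives the last assertion.
\end{proof}

By Example~\ref{ex:even}, a single pendant hole need not yield a reduction. Two of them always do.

\begin{prop}\label{prop:two-holes}
If $G$ has two vertex-disjoint pendant holes, then every family in $G$ has a reduction.
\end{prop}

\begin{proof}
Suppose that $(F_i)_{i\in I}$ has no reduction. By Corollary~\ref{cor:blocked}, the two holes $C$ and $C'$ have lengths $2h+2$ and $2h'+2$, and we may assume that $h\le h'$. Let $P$ and $P'$ be their inner paths. Define $p_i$ and $q_i$ for $C$ as above, and put
\[
A=\{i: q_i=h+1\},\qquad B=\{i: q_i\ge h\}.
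\]
Then $A\subseteq B$ and $h+1\le|A|\le|B|\le 2h$.

The hole $C'$ is pendant in $G'=G\setminus V(C)$. Let $p'_i,q'_i,r'_i$ be the three counts for $C'$, computed in $G'$ for the sets $F_i\setminus V(C)$. Then $p'_i\le h'$ and $r'_i\le h'+1$. Put
\[
T=\{i: p'_i=h'\}.
\]
By Corollary~\ref{cor:blocked}, at least $h'+1$ colors satisfy $q'_i=h'+1$. They belong to $T$ by \eqref{eq:pqr}, and so $|T|>h'$.

Every color in $A$ has $p_i=h$. By Corollary~\ref{cor:chordal}, any set $Y\subseteq A$ of size $h$ can therefore be placed in $P$. We will find such a set $Y$, together with sets $J'\subseteq I\setminus Y$ and $X'\subseteq V(G')$, satisfying two conditions. First, $J'$ has a placement in $G'$ whose closed neighborhood in $G'$ lies in $X'$. Second,
\begin{equation}\label{eq:goal}
q_i+|F_i\cap X'|\le h+|J'|\qquad\text{for all } i\in I\setminus(Y\cup J').
\end{equation}
No edge joins $P$ to $G'$, so $(Y\cup J',\,V(C)\cup X')$ will be a reduction. This is the desired contradiction.

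\medskip
\noindent\emph{Claim.} Let $Y\subseteq A$ have size $h$, and suppose that $|T\setminus Y|\ge h'$. Then $J'$ and $X'$ exist if one of the following conditions holds:
\begin{enumerate}
\item[(i)] every $i\in A\setminus Y$ with $q'_i\ge h'$ has $p'_i=h'$;
\item[(ii)] every $i\in A\setminus Y$ with $r'_i\ge h'$ has $q'_i\ge h'$.
\end{enumerate}

To prove the claim, let $X'$ be $V(C')$ in case (i), and the closed neighborhood of $V(C')$ in $G'$ in case (ii). Put
\[
E=\{i\in I\setminus Y:\ q_i+|F_i\cap X'|>h+h'\}.
\]
Since $|F_i\cap X'|\le h'+1$ for all $i$, we have $E\subseteq B\setminus Y$. Hence $|E|\le h\le h'$.

Let $i\in E$. If $|F_i\cap X'|=h'+1$, then $p'_i=h'$ by \eqref{eq:pqr}. Otherwise $i\in A$ and $|F_i\cap X'|=h'$. In either event, $p'_i=h'$ in case (i), and $q'_i\ge h'$ in case (ii).

Add colors of $T\setminus Y$ to $E$ to obtain a set $J'$ of exactly $h'$ colors. In case (i), $J'$ can be placed in $P'$ by Corollary~\ref{cor:chordal}. In case (ii), it can be placed in $V(C')$ by Theorem~\ref{thm:cycle}. In both cases the closed neighborhood of the placement in $G'$ lies in $X'$. Condition \eqref{eq:goal} holds because $E\subseteq J'$. This proves the claim.

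\medskip
It remains to choose $Y$, and there are two cases.

Suppose first that $|A\setminus T|>h$. The sets
\[
A_1=\{i\in A\setminus T: q'_i\ge h'\},\qquad A_2=\{i\in A\setminus T: q'_i<h'\le r'_i\}
\]
are disjoint, and $|A|\le2h$. So one of them has at most $h$ elements. Extend it to a set $Y\subseteq A\setminus T$ of size $h$. Then $|T\setminus Y|=|T|>h'$. If $A_1\subseteq Y$, then (i) holds, and if $A_2\subseteq Y$, then (ii) holds. So the claim applies.

Now suppose that $|A\setminus T|\le h$. Choose $Y$ of size $h$ with $A\setminus T\subseteq Y\subseteq A$, so that $A\setminus Y\subseteq T$. If $|T\setminus Y|\ge h'$, then the claim applies, because (i) holds. If $|T\setminus Y|<h'$, then the family $(F_i\setminus V(C))_{i\in I\setminus Y}$ in $G'$ has height less than $h'$ at $C'$. By Proposition~\ref{prop:one-hole}, this family has a reduction $(J',X')$ with $T\setminus Y\subseteq J'$. A color outside $Y\cup J'$ then lies outside $A$. It satisfies $q_i\le h$ and $|F_i\cap X'|\le|J'|$, which gives \eqref{eq:goal}.
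\end{proof}

\subsection{Peelable graphs and cacti}

The reductions can now be applied until at most one hole is left.

\begin{theorem}\label{thm:peelable}
Let $F_1,\dots,F_k$ be independent sets in a peelable graph $G$. All $k$ colors can be placed if either of the following conditions holds:
\begin{enumerate}
\item $|F_i|\ge k+1$ for all $i$;
\item $|F_i|\ge k$ for all $i$, and $G$ has no even hole of length at most $2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of vertices. We may assume that $k\ge1$, so that $G$ is nonempty.

If $G$ has a simplicial vertex or two vertex-disjoint pendant holes, then the family has a reduction $(J,X)$, by Lemma~\ref{lem:simplicial} or Proposition~\ref{prop:two-holes}. The graph $G\setminus X$ is peelable and has fewer vertices. By Lemma~\ref{lem:reduction}, the reduced family satisfies the same condition as the original one, with $k-|J|$ in place of $k$. The induction hypothesis and Lemma~\ref{lem:reduction} complete this case.

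Otherwise $G$ is a hole, say of length $n$. Under condition (1) we have $n\ge 2k+2$. Under condition (2) we have $n\ge2k$ and $n\ne 2k$. In both cases Theorem~\ref{thm:cycle} applies.
\end{proof}

\begin{lemma}\label{lem:peelable}
Graphs of maximum degree at most two are peelable, and so are line graphs of cacti.
\end{lemma}

\begin{proof}
Both classes are closed under taking induced subgraphs. So it is enough to consider a nonempty graph $G$ in one of them that has no simplicial vertex.

If $G$ has maximum degree at most two, then each component is a hole, and each of these holes is pendant. Hence $G$ is a hole or has two vertex-disjoint pendant holes.

Let $G=L(H)$, where $H$ is a cactus without isolated vertices. Consider an end block of $H$, that is, a block containing at most one cut vertex. If it were an edge, that edge would be a simplicial vertex of $G$. If it were a triangle, it would have an edge containing no cut vertex, and this edge would be simplicial. So every end block is a cycle of length at least four, and its edges form a hole of $G$.

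This hole is pendant. Indeed, let $c$ be the cut vertex of the block, or any vertex of the block if it has none. In Definition~\ref{def:pendant}, take $u$ and $v$ to be the two edges of the block at $c$. The clique in condition (2) then consists of the edges of $H$ at $c$.

If $H$ has only one block, then $G$ is a hole. Otherwise $H$ has two end blocks. They have no edge in common, so they give two vertex-disjoint pendant holes of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-cactus}]
The matchings of $H$ are the independent sets of $L(H)$. Both parts therefore follow from Theorem~\ref{thm:peelable}(1) and Lemma~\ref{lem:peelable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-equiv}]
Suppose that (1) holds. If two distinct cycles of $H$ shared an edge, their union would contain three internally disjoint paths with the same ends, and two of these paths would form an even cycle. So $H$ is a cactus.

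The vertices of a hole in a line graph are the edges of a cycle of the same length in the underlying graph. Hence $L(H')$ has no even hole, for any subgraph $H'$ of $H$. Now (2) follows from Theorem~\ref{thm:peelable}(2) and Lemma~\ref{lem:peelable}, and (3) follows from Proposition~\ref{prop:connected}.

Conversely, suppose that $H$ contains a cycle $H'$ of length $2k$. Then $k\ge 2$ and $L(H')\cong C_{2k}$. By Example~\ref{ex:even}, both (2) and (3) fail.
\end{proof}

\section{Further directions}

Theorem~\ref{thm:peelable}(2) shows that short even holes are the only obstruction in a peelable graph. By Proposition~\ref{prop:connected}, they are also the only obstruction to strong connectivity in an arbitrary graph. This suggests the following question, which we cannot answer even for line graphs.

\begin{question}
Let $G$ be a graph with no even hole of length at most $2k$. Do any $k$ independent sets of size $k$ in $G$ have a rainbow independent set of size $k$?
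\end{question}

A second direction concerns the power $C_n^{s-1}$, in which two vertices of the cycle are adjacent when their distance is less than $s$. Suppose that $n=sk+1$, where $k\ge 2$ and $2\le s\le k+2$. The independent sets of size $k$ are then the arithmetic progressions with difference $s$. Multiplication by the inverse of $s$ turns them into the intervals of length $k$ in $\Z/n\Z$. There is room for $s-1$ such intervals with an unused residue between any two of them. Taking $k-1$ copies of each gives a family with no rainbow independent set of size $k$. For $s=2$, Theorem~\ref{thm:cycle} shows that no larger family has this property.

\begin{question}
Let $s\ge3$ and $n\ge sk+1$. Do any $(s-1)(k-1)+1$ independent sets of size $k$ in $C_n^{s-1}$ have a rainbow independent set of size $k$?
\end{question}

\section{Appendix: Tools from matching theory and lattice geometry}

We used the following classical theorem in Lemma~\ref{lem:two-sides}.

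\begin{theorem}[K\H onig; see \cite{West}]\label{thm:Konig}
In a bipartite graph, the largest size of a matching is equal to the smallest size of a set of vertices meeting every edge.
\end{theorem}

The choice of enumerations in the proof of Theorem~\ref{thm:cycle} is a closest vector problem in a scaled copy of the lattice $A^*_{k-1}$. The next lemma expresses the known fact that the Voronoi cell of this lattice is a permutohedron \cite[Chapter 21]{CS}. We give a proof of the inequality that we need.

\begin{lemma}\label{lem:balanced}
Let $n\ge1$. Suppose that the integers $w_1,\dots,w_k$ are chosen within given residue classes modulo $n$ so as to minimize $\sum_{a<b}(w_a-w_b)^2$. Then for all integers $c_1,\dots,c_k$ with $\sum_ic_i=0$,
\[
\sum_i c_iw_i\ \le\ \frac n{2k}\sum_{a<b}|c_a-c_b| .
\]
\end{lemma}

\begin{proof}
Let $S\subseteq[k]$. Subtracting $n$ from $w_a$ for every $a\in S$ changes the sum of squares by
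\[
\sum_{a\in S,\ b\notin S}\bigl(n^2-2n(w_a-w_b)\bigr).
\]
By minimality this change is nonnegative, and so
\[
\sum_{a\in S,\ b\notin S}(w_a-w_b)\ \le\ \sum_{a\in S,\ b\notin S}\frac n2 .
\]
Add these inequalities over the sets $S=\{i: c_i\ge \ell\}$, for $\ell\in\Z$. An ordered pair $(a,b)$ occurs for exactly $c_a-c_b$ values of $\ell$ if $c_a>c_b$, and for no value otherwise. Hence
\[
\sum_{a<b}(c_a-c_b)(w_a-w_b)\ \le\ \frac n2\sum_{a<b}|c_a-c_b| .
\]
The left-hand side is $k\sum_ic_iw_i-(\sum_ic_i)(\sum_iw_i)=k\sum_ic_iw_i$.
\end{proof}

\end{document}
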